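\documentclass[11pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ab}{\mathbb A}
\newcommand{\U}{\mathbf U}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\B}{\mathbf B}
\newcommand{\Bd}{\dot{\mathbf B}}
\newcommand{\f}{\mathbf f}
\newcommand{\Lat}{\mathcal L}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\sh}{\sharp}
\newcommand{\di}{\mathbin{\diamondsuit}}
\newcommand{\co}[2]{\langle #1 : #2\rangle}
\newcommand{\DH}{\mathcal{DH}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
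\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Canonical bases of quantum GKM algebras]{Canonical bases of whole quantum generalized\\ Kac--Moody algebras via unfolding of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a canonical basis of the modified quantum enveloping algebra of any symmetric generalized Kac--Moody algebra, and prove that its structure constants for both the product and the coproduct lie in $\NN[v,v^{-1}]$. This applies to the Monster Lie algebra and, after specialization, to the localized Hall algebra of $\ZZ_2$-graded complexes of a quiver with loops. As imaginary simple roots have no reflections, we replace each of them by infinitely many real ones and compare the two quantum groups by a Wick formula.
\end{abstract}

\maketitle

\section{Introduction}

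Let $\mathcal Q$ be a quiver in which loops are allowed. It determines a generalized Kac--Moody algebra \cite{Bor} and a quantum group $\U$ \cite{Kang}, the vertices with loops giving the imaginary simple roots. The best known example is the Monster Lie algebra \cite{Bor2}. When there are no loops, the Hall algebra construction of C.~Ringel \cite{Ri} and J.~A.~Green \cite{Gr} realizes the half $\U^+$. Its geometric form, due to G.~Lusztig, yields the {\em canonical basis} of $\U^+$, whose structure constants lie in $\NN[v,v^{-1}]$ (see \cite{Lus}). Canonical bases in the presence of loops were constructed by Lusztig \cite{Lus2}, Kang and Schiffmann \cite{KS}, and Li and Lin \cite{LL}, and algebraically by Jeong, Kang and Kashiwara \cite{JKK}. These works treat one half of the quantum group and its highest weight modules.

The whole quantum group is harder to reach. T.~Bridgeland \cite{Br} realized it in a Hall algebra of $\ZZ_2$-graded complexes, and this was extended to quivers with loops by Axtell and Lee \cite{AL} and by Lu \cite{Lu}. Such a realization does not in itself supply a canonical basis. For Kac--Moody algebras, Lusztig constructed a canonical basis $\Bd$ of the {\em modified form} $\Ud$, and conjectured that in symmetric type its structure constants for the product and the coproduct are positive \cite[25.4.2]{Lus}. Webster \cite{We} proved the statement on products in finite type. The full conjecture has recently been proved by Fang and He \cite{FH1,FH2,FH3}.

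The purpose of this paper is to establish this theory for generalized Kac--Moody algebras, where we know of no earlier construction of a canonical basis of $\Ud$. We answer the following question affirmatively.
\begin{quote}
{\em Does the whole modified quantum group of a quiver with loops have a canonical basis with positive structure constants?}
\end{quote}
The method of Fang and He does not apply as it stands. It writes an integrable lowest weight module as the union of the $\U^-$-submodules generated by its extremal vectors. An imaginary simple root has no reflection, and this union is then in general a proper subspace. The answer also looks different. Already in rank one, a basis element can be a long alternating product $FEFE\cdots FE1_\zeta$ (Example \ref{ex-rank1}).

We proceed by {\em unfolding}: each imaginary vertex $i$ is replaced by infinitely many real vertices, called labels, any two of which are joined by $-a_{ii}$ edges. This gives an ordinary symmetric Kac--Moody algebra. For $\U^+$, passing to the part in which each label occurs once is just polarization. This does not suffice for the whole algebra, since $E_s$ and $F_t$ commute for distinct labels $s,t$, whereas $E_i$ and $F_i$ do not. We therefore allow each label to occur once on an $E$ and once on an $F$. The commutators in $\Ud$ are then accounted for exactly by the coincidences of labels, through a Wick formula (Lemma \ref{lem-wick}). This use of many copies of one generator is modelled on Speicher's central limit theorem \cite{Sp}, although no limit in the number of copies is taken here.

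We construct the basis $\Bd$ in Theorem \ref{thm-basis}, by Lusztig's method applied to a limit of tensor products, in the spirit of Wang \cite{Wa}. The key result (Theorem \ref{thm-compare}) states that unfolding takes each element of $\Bd$ to an explicit sum of canonical basis elements of the Kac--Moody algebra. Each structure constant of $\Bd$ is thereby expressed as a sum of Kac--Moody structure constants divided by a positive integer. Combining this with the theorem of Fang and He, we obtain the main result (Theorem \ref{thm-main}):
\[
\Bd\cdot\Bd\subset \NN[v,v^{-1}]\,\Bd,\qquad
\Delta_{\zeta',\zeta''}(\Bd1_{\zeta'+\zeta''})\subset \NN[v,v^{-1}]\,(\Bd\otimes\Bd)
\]
for every symmetric Borcherds--Cartan matrix. The construction of $\Bd$ and the comparison formulas do not depend on \cite{FH1,FH2,FH3}; the positivity statements do.

In Section \ref{sec-app}, we show that $\Bd$ induces a positive basis in the tensor product of a lowest and a highest weight integrable module (Theorem \ref{thm-mod}). We also obtain a positive basis of the modified form of the entire Hall algebra of \cite{AL} for a finite quiver (Theorem \ref{thm-hall}).

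\subsection{Assumptions}\label{ss-ass}
Throughout, $I$ is a countable set and $A=(a_{ij})_{i,j\in I}$ is a symmetric integer matrix such that
\begin{itemize}
\item[(a)] $a_{ii}\in\{2,0,-2,-4,\dots\}$ for all $i$,
\item[(b)] $a_{ij}\le 0$ for $i\ne j$.
\end{itemize}
We put $I^\re=\{i\mid a_{ii}=2\}$ and $I^\im=I\setminus I^\re$. Zero diagonal entries are allowed, and a row may have infinitely many nonzero entries.

A charge $(m_i)$ as in \cite{AL} is accommodated by repeating the imaginary index $i$ exactly $m_i$ times and keeping only the weights which are constant on repeated indices. These weights give a direct factor of $\Ud$, spanned by a subset of $\Bd$. For the Monster Lie algebra, each $n\in\{-1,1,2,\dots\}$ is repeated $c(n)$ times, where $c(n)$ is the $n$-th coefficient of the modular function $j$, and the matrix entries are $-(n+n')$.

\subsection{Notation}
Let $v$ be an indeterminate, $\Ab=\ZZ[v,v^{-1}]$ and $\Ab_+=\NN[v,v^{-1}]$. We write $[n]=(v^n-v^{-n})/(v-v^{-1})$ and $x^{(n)}=x^n/[n]!$, and regard $\QQ(v)$ as a subfield of $\QQ((v^{-1}))$. The coefficient of a basis element $b$ in a vector $u$ is denoted by $\co ub$.

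A {\em weight} is a family $\zeta\in\ZZ^I$. It is {\em dominant} if all $\zeta_i\ge0$. For $\nu\in\ZZ[I]$ we put $i\cdot\nu=\sum_j a_{ij}\nu_j$, and $\zeta+\nu$ denotes the weight with coordinates $\zeta_i+i\cdot\nu$. We write $\nu=\nu^\re+\nu^\im$ for the real and imaginary parts. A {\em bidegree} is a pair $d\in\NN[I]^2$. We write $d'\le d$ if $d-d'=(\kappa,\kappa)$ with $\kappa\in\NN[I]$, and then call $\kappa^\im$ the {\em deficit} of $d'$ in $d$.

\section{Modified quantum groups}

\subsection{Quantum generalized Kac--Moody algebras}
Let $\f$ be the $\QQ(v)$-algebra with generators $\theta_i$ $(i\in I)$ and relations
\begin{equation}\label{serre}
\begin{gathered}
\sum_{n=0}^{1-a_{ij}}(-1)^n\theta_i^{(n)}\theta_j\theta_i^{(1-a_{ij}-n)}=0\quad(i\in I^\re,\ j\ne i),\\
\theta_i\theta_j=\theta_j\theta_i\quad(a_{ij}=0).
\end{gathered}
\end{equation}
It is graded by $\NN[I]$, and $|x|$ denotes the degree of $x$. The $\Ab$-subalgebra $\f_\Ab$ is generated by $\theta_i^{(n)}$ for real $i$ and $\theta_i$ for imaginary $i$.

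The algebra $\U$ is generated by commuting invertible elements $K_i$ and by two families $E_i$, $F_i$, each satisfying \eqref{serre}, with
\[
K_iE_j=v^{a_{ij}}E_jK_i,\qquad K_iF_j=v^{-a_{ij}}F_jK_i,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v-v^{-1}}.
\]
Let $x\mapsto x^+$ and $x\mapsto x^-$ be the homomorphisms $\f\to\U$ sending $\theta_i$ to $E_i$ and $F_i$. By \cite{Kang,BKM}, multiplication identifies $\U$ with $\f\otimes\QQ(v)[K_i^{\pm1}]\otimes\f$, and $\U$ is a Hopf algebra. We use the coproduct of \cite{Lus}:
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta(K_i)=K_i\otimes K_i.
\]

\subsection{The modified form}
As in \cite[23.1]{Lus}, set
\[
\Ud=\bigoplus_{\zeta\in\ZZ^I}\Ud1_\zeta,\qquad \Ud1_\zeta=\U\Big/\sum_i\U(K_i-v^{\zeta_i}).
\]
This is a $\ZZ[I]$-graded algebra in which the $1_\zeta$ are orthogonal idempotents, $E_i1_\zeta=1_{\zeta+i}E_i1_\zeta$ and $F_i1_\zeta=1_{\zeta-i}F_i1_\zeta$. The coproduct induces maps
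\[
\Delta_{\zeta',\zeta''}\colon\Ud1_{\zeta'+\zeta''}\longrightarrow\Ud1_{\zeta'}\otimes\Ud1_{\zeta''}.
\]
The bar involution fixes $1_\zeta$, $E_i1_\zeta$, $F_i1_\zeta$ and inverts $v$. There is also an anti-automorphism $\sigma$ which fixes the $E_i$ and $F_i$ and sends $1_\zeta$ to $1_{-\zeta}$.

A {\em word} is a formal product of letters $E_i$ and $F_i$. Its bidegree records the indices of the letters $E$ and those of the letters $F$. A {\em monomial} is defined in the same way, with divided powers allowed for real indices. Let $\Ud_{\le d}1_\zeta$ be the span of the elements $w1_\zeta$ for words $w$ of bidegree $\le d$, and let $\Ud_\Ab$ be the $\Ab$-span of all $w1_\zeta$ for monomials $w$. The maps $\Delta_{\zeta',\zeta''}$ preserve the integral forms.

We can move the letters $E$ to the left, using \cite[23.1.3]{Lus} for real indices and the defining relation for imaginary ones. This shows that
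\begin{equation}\label{reorder}
w1_\zeta\in\sum_{(|x|,|y|)\le d}\Ab\,x^+y^-1_\zeta\qquad(x,y\in\f_\Ab)
\end{equation}
for every monomial $w$ of bidegree $\le d$.

\subsection{A family of modules}
Let $M_\mu\cong\f$ be the Verma module of highest weight $\mu$, and let ${}^\omega M_\lambda\cong\f$ be the Verma module of lowest weight $-\lambda$. Put $\zeta=\mu-\lambda$ and $z_i=v^{-\lambda_i-\mu_i}$. In ${}^\omega M_\lambda\otimes M_\mu=\f\otimes\f$ the vector $x\otimes y$ has weight $\zeta+|x|-|y|$. If $x$ and $y$ are products of generators, the defining relations give
\begin{align}
E_i(x\otimes y)&=\theta_ix\otimes y+\sum_{y=y'\theta_iy''}v^{i\cdot|x|}\,\frac{v^{\zeta_i-i\cdot|y''|}-z_iv^{i\cdot|y''|}}{v-v^{-1}}\;x\otimes y'y'',\label{actE}\\
F_i(x\otimes y)&=x\otimes\theta_iy+\sum_{x=x'\theta_ix''}v^{i\cdot|y|}\,\frac{v^{-\zeta_i-i\cdot|x''|}-z_iv^{i\cdot|x''|}}{v-v^{-1}}\;x'x''\otimes y,\label{actF}
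\end{align}
where the sums run over the occurrences of $\theta_i$.

These operators are affine in $z_i$, and for fixed $\zeta$ the $z_i$ range independently over infinite sets. Hence the same formulas define a $\Ud$-module $N_{\zeta,z}$ on $\f\otimes\f$ for every $z\in\QQ(v)^I$. We are mainly interested in $z=0$, and put
\[
\Phi\colon\Ud1_\zeta\longrightarrow N_{\zeta,0},\qquad u\longmapsto u(1\otimes1).
\]
For any $z$ we have
\begin{equation}\label{tri}
x^+y^-(1\otimes1)=x\otimes y+(\text{terms of smaller bidegree}),
\end{equation}
so $\Phi$ is bijective.

For dominant $\lambda$, let $\mathfrak a_\lambda\subset\f$ be the left ideal generated by the $\theta_i^{\lambda_i+1}$ for those $i$ which are real or satisfy $\lambda_i=0$. These generators are singular vectors in $M_\lambda$, and $V(\lambda)=M_\lambda/\mathfrak a_\lambda$ is the integrable highest weight module of \cite{Kang,JKK}. For dominant $\lambda,\mu$ we write
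\[
V(\lambda,\mu)={}^\omega V(\lambda)\otimes V(\mu)=\f/\mathfrak a_\lambda\otimes\f/\mathfrak a_\mu .
\]
It is a quotient of $N_{\zeta,z}$, with $\zeta$ and $z$ as above.

\subsection{The Kac--Moody case}\label{ss-KM}
In this subsection we assume $I=I^\re$ and recall the results that we need. They are stated in the literature for finite $I$. Each assertion involves only finitely many indices, and the bases are compatible with enlarging $I$, so they hold for countable $I$ as well.

The relations \eqref{serre} define Lusztig's algebra $\f$ by \cite[33.1.3]{Lus}. Its bilinear form is given on products of generators by
\begin{equation}\label{form}
(\theta_{i_1}\cdots\theta_{i_n},\theta_{j_1}\cdots\theta_{j_n})=(1-v^{-2})^{-n}\sum_g\ \prod_{k<l,\ g(k)>g(l)}v^{a_{i_ki_l}},
\end{equation}
where $g$ runs over the permutations with $j_{g(k)}=i_k$ for all $k$.

\begin{thm}[{\cite[Chapters 14, 24, 25]{Lus}, \cite{Kas}}]\label{thm-L}
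Suppose that $I=I^\re$.
\begin{enumerate}[(i)]
\item The canonical basis $\B$ is a bar-invariant $\Ab$-basis of $\f_\Ab$, permuted by the symmetries of $A$. We have $(x,y)\in\delta_{xy}+v^{-1}\ZZ[[v^{-1}]]$ for $x,y\in\B$, and monomials lie in $\Ab_+\B$. Each $\mathfrak a_\lambda$ is spanned by a subset of $\B$, whose complement is denoted by $\B(\lambda)$.
\item There is a bar-invariant $\Ab$-basis $\Bd=\{x\di_\zeta y\mid x,y\in\B,\ \zeta\in\ZZ^I\}$ of $\Ud_\Ab$, permuted by $\sigma$, with the following property. Let $\lambda,\mu$ be dominant with $\mu-\lambda=\zeta$. The vector $(x\di_\zeta y)(1\otimes1)\in V(\lambda,\mu)$ is zero unless $x\in\B(\lambda)$ and $y\in\B(\mu)$, in which case it lies in $x\otimes y+v^{-1}\ZZ[v^{-1}](\B(\lambda)\otimes\B(\mu))$.
\end{enumerate}
\end{thm}

\begin{thm}[Fang--He]\label{thm-FH}
Suppose that $I=I^\re$.
\begin{enumerate}[(i)]
\item The structure constants of the product and of the maps $\Delta_{\zeta',\zeta''}$ in the basis $\Bd$ lie in $\Ab_+$ \cite{FH2,FH3}.
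\item The coefficients of $(x\di_\zeta y)(1\otimes 1)$ in Theorem \ref{thm-L} (ii) lie in $\NN[v^{-1}]$ \cite{FH1}.
\end{enumerate}
\end{thm}

Let $\Lat$ denote the $\ZZ[[v^{-1}]]$-span of $\B\otimes\B$. The next lemma is essentially in \cite{Wa}.

\begin{lem}\label{lem-limit}
If $I=I^\re$, then $\Phi(x\di_\zeta y)\in x\otimes y+v^{-1}\Lat$.
\end{lem}

\begin{proof}
We may assume that $I$ is finite. The coefficient of a given $x'\otimes y'$ in $(x\di_\zeta y)(1\otimes1)\in N_{\zeta,z}$ is a polynomial in $z$. Take $z_i=v^{-\lambda_i-\mu_i}$ with $\mu-\lambda=\zeta$ and all $\lambda_i$ large. Then this coefficient can be read in $V(\lambda,\mu)$, so it lies in $\delta_{xx'}\delta_{yy'}+v^{-1}\ZZ[v^{-1}]$. As $\lambda\to\infty$, the $z_i$ tend to $0$ in $\QQ((v^{-1}))$, and the result follows.
\end{proof}

\section{Canonical bases}

We return to a general matrix $A$ as in Section \ref{ss-ass}.

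\subsection{Unfolding}
Let $\Omega=I^\im\times\NN$ be the set of {\em labels}. Put $I^\sh=I^\re\sqcup\Omega$, and let $p\colon I^\sh\to I$ be the projection. Define
\begin{equation}\label{unfold}
a^\sh_{ss}=2,\qquad a^\sh_{st}=a_{p(s)p(t)}\quad(s\ne t).
\end{equation}
This is a symmetric generalized Cartan matrix, so Section \ref{ss-KM} applies to it. The objects attached to it carry a superscript $\sh$. Note that $a^\sh_{st}=a_{p(s)p(t)}$ in all cases except when $s$ and $t$ are the same label.

The {\em type} of a finite set $S\subset\Omega$ is $\sum_{s\in S}p(s)\in\NN[I^\im]$. Let $\mathfrak S_S$ be the group of permutations of $S$ preserving $p$, and write $S!$ for its order. If $W\subset\Omega$ is finite and has a subset of type $\kappa$, then
\begin{equation}\label{binom}
\sum_{R\subset W\text{ of type }\kappa}R!\,(W\setminus R)!=W!.
\end{equation}

For $\nu\in\NN[I]$ and $S$ of type $\nu^\im$, put $\nu_S=\nu^\re+\sum_{s\in S}s\in\NN[I^\sh]$. Consider a product $x$ of generators of degree $\nu$. A {\em labelling} of $x$ by $S$ replaces each imaginary $\theta_i$ by some $\theta_s$ with $p(s)=i$, using each $s\in S$ exactly once. Let $\iota_S(x)$ be the sum of all labellings. In the other direction, let $\pi$ replace each $\theta_s$ by $\theta_{p(s)}$.

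\begin{lem}\label{lem-pol}
These rules define linear maps $\iota_S\colon\f_\nu\to\f^\sh_{\nu_S}$ and $\pi\colon\f^\sh_{\nu_S}\to\f_\nu$, and
\[
\pi\iota_S=S!,\qquad\iota_S\pi=\sum_{g\in\mathfrak S_S}g.
\]
\end{lem}

\begin{proof}
The identities are clear in the free algebras, so we only need to check that the relations are preserved. An imaginary generator occurs at most once in each term of a relation \eqref{serre}, apart from the trivial relation $\theta_i\theta_i=\theta_i\theta_i$. Labelling such a relation gives a relation of $\f^\sh$. Thus $\iota_S$ is well-defined.

Conversely, consider a Serre relation of $\f^\sh$, of degree $(1-a^\sh_{st})s+t$, which contributes in degree $\nu_S$. If $s\in I^\re$, then $\pi$ takes it to a relation of $\f$. If $s$ is a label, then $a^\sh_{st}=0$, because $s$ occurs only once in $\nu_S$. The relation is then a commutator, and its image vanishes in $\f$.
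\end{proof}

We set $\iota_S=0$ on $\f_\nu$ when $S$ is not of type $\nu^\im$.

\subsection{The canonical basis of $\f$}
By Lemma \ref{lem-pol}, the map $\pi$ identifies $\f_\nu$ with the coinvariants of $\mathfrak S_S$ in $\f^\sh_{\nu_S}$. This group permutes the basis $\B^\sh_{\nu_S}$. Hence the set
\[
\B_\nu:=\pi(\B^\sh_{\nu_S})
\]
is a basis of $\f_\nu$, in bijection with the orbits, and it does not depend on $S$. Put $\B=\bigsqcup_\nu\B_\nu$. For $x=\pi(x^\sh)\in\B$, let $n(x)$ be the order of the stabilizer of $x^\sh$.

\begin{prop}\label{prop-B}
The following statements hold.
\begin{enumerate}[(i)]
\item The set $\B$ is a bar-invariant $\Ab$-basis of $\f_\Ab$, and monomials lie in $\Ab_+\B$.
\item For $x\in\B_\nu$, the element $\iota_S(x)$ is $n(x)$ times the sum of the corresponding orbit in $\B^\sh_{\nu_S}$.
\item For dominant $\lambda$, the ideal $\mathfrak a_\lambda$ is spanned by a subset of $\B$. If $\B(\lambda)$ denotes the complement, then $\pi(x^\sh)\in\B(\lambda)$ if and only if $x^\sh\in\B^\sh(\lambda\circ p)$.
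\item Formula \eqref{form} defines a bilinear form on $\f$, and for $x,y\in\B$ we have $(x,y)\in n(x)\delta_{xy}+v^{-1}\ZZ[[v^{-1}]]$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\pi$ commutes with the bar involutions and sends the monomials of degree $\nu_S$ onto the monomials of degree $\nu$. So (i) follows from Theorem \ref{thm-L}, while (ii) follows from Lemma \ref{lem-pol}.

A generator $\theta_s^{\lambda_{p(s)}+1}$, with $s$ a label, contributes in degree $\nu_S$ only if $\lambda_{p(s)}=0$. Hence $\mathfrak a_\lambda\cap\f_\nu$ is the image of $\mathfrak a^\sh_{\lambda\circ p}\cap\f^\sh_{\nu_S}$. The latter is spanned by an $\mathfrak S_S$-stable subset of $\B^\sh$, which proves (iii).

Finally, \eqref{form} gives $(\pi(x^\sh),y)=(x^\sh,\iota_S(y))$ on products of generators. This shows that the form descends to $\f$, and (iv) follows from (ii).
\end{proof}

\begin{remark}
Suppose that $a_{ii}\ne0$ for all $i$, as in \cite{AL} and for the Monster. Then $\B$ is the basis of Kang and Schiffmann \cite{KS}. Indeed, their basis is a bar-invariant $\Ab$-basis of $\f_\Ab$ which is orthonormal modulo $v^{-1}$ and in which monomials have coefficients in $\Ab_+$. Let $C$ be the matrix expressing $\B_\nu$ in this basis. Its entries are bar-invariant, so (iv) forces $C\in GL(\ZZ)$ and $CC^t=\operatorname{diag}(n(x))$. Taking determinants gives $n(x)=1$ for all $x$. Thus $C$ is a signed permutation matrix, and the signs are positive by (i).
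\end{remark}

\subsection{The canonical basis of $\Ud$}
As before, let $\Lat$ be the $\ZZ[[v^{-1}]]$-span of $\B\otimes\B$.

\begin{thm}\label{thm-basis}
For $x,y\in\B$ and $\zeta\in\ZZ^I$, there is a unique bar-invariant element $x\di_\zeta y\in\Ud_\Ab1_\zeta$ such that
\[
\Phi(x\di_\zeta y)\in x\otimes y+v^{-1}\Lat.
\]
It equals $x^+y^-1_\zeta$ plus an $\Ab$-combination of monomials of smaller bidegree. These elements form an $\Ab$-basis $\Bd$ of $\Ud_\Ab$. Moreover, a bar-invariant element of $\Ud_\Ab1_\zeta$ whose image lies in $v^{-1}\Lat$ is zero.
\end{thm}

\begin{proof}
The elements $v-v^{-1}$ and $[n]$, $n\ge1$, are units in $\ZZ((v^{-1}))$. So \eqref{actE} and \eqref{actF} show that $\Phi(\Ud_\Ab1_\zeta)$ lies in the $\ZZ((v^{-1}))$-span of $\B\otimes\B$.

We construct $x\di_\zeta y$ by induction on the bidegree. By \eqref{tri} and the inductive hypothesis,
\[
\Phi(x^+y^-1_\zeta)=x\otimes y+\sum_{(|x'|,|y'|)<(|x|,|y|)}c_{x'y'}\,\Phi(x'\di_\zeta y'),\qquad c_{x'y'}\in\ZZ((v^{-1})).
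\]
Choose bar-invariant $c'_{x'y'}\in\Ab$ with $c_{x'y'}-c'_{x'y'}\in v^{-1}\ZZ[[v^{-1}]]$. Then
\[
x\di_\zeta y:=x^+y^-1_\zeta-\sum c'_{x'y'}\;x'\di_\zeta y'
\]
has the required properties.

By \eqref{reorder} and the triangular decomposition, the elements $x^+y^-1_\zeta$ form an $\Ab$-basis of $\Ud_\Ab$. By unitriangularity, so do the $x\di_\zeta y$, and for fixed $\zeta$ their images form a $\ZZ[[v^{-1}]]$-basis of $\Lat$. An element as in the last assertion therefore has bar-invariant coordinates in $\Ab\cap v^{-1}\ZZ[[v^{-1}]]$, and these vanish. Uniqueness follows.
\end{proof}

\begin{definition}
We call $\Bd$ the {\em canonical basis} of $\Ud$. The {\em bidegree} of $b=x\di_\zeta y$ is $(|x|,|y|)$, and we put $n(b)=n(x)n(y)$. We extend $\di_\zeta$ bilinearly to $\f\times\f$.
\end{definition}

By Lemma \ref{lem-limit}, this is Lusztig's basis when $I=I^\re$. In general $x\di_\zeta1=x^+1_\zeta$ and $1\di_\zeta y=y^-1_\zeta$. The elements of $\Bd1_\zeta$ of bidegree $\le d$ form a basis of $\Ud_{\le d}1_\zeta$.

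\begin{example}\label{ex-rank1}
Let $I=\{i\}$ and $a_{ii}=-a\le0$. Then $\B=\{\theta^n\}$, the letter $E$ lowers the weight by $a$, and $F$ raises it by $a$. Form a word $w$ with $m$ letters $E$ and $n$ letters $F$ from right to left, starting at the weight $\zeta$. As long as both kinds of letters remain, use $E$ if the current weight is positive and $F$ otherwise. We claim that $\theta^m\di_\zeta\theta^n=w1_\zeta$.

Indeed, a letter $E$ applied after some $F$ ends at a weight $\le0$, and a letter $F$ applied after some $E$ ends at a weight $>0$. At $z=0$, the total exponent of $v$ in the numerator in \eqref{actE} is at most the final weight, and in \eqref{actF} it is at most the negative of the final weight. So all terms of these sums which occur have coefficients in $v^{-1}\ZZ[[v^{-1}]]$, and the claim follows. For instance, $\theta^n\di_\zeta\theta^n=(FE)^n1_\zeta$ if $0<\zeta\le a$.
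\end{example}

\section{Positivity via a Wick formula}\label{sec-wick}

In this section we compare $\Bd$ with the Kac--Moody basis $\Bd^\sh$, and deduce the main theorem.

\subsection{Labelled words}
Fix a bidegree $d=(\nu,\nu')$ and finite sets $S,T\subset\Omega$ of types $\nu^\im$ and $\nu'^{\,\im}$. These sets may intersect. A family $\zeta^\sh$ indexed by $I^\sh$ is {\em adapted} to a family $\zeta$ indexed by $I$ if
\[
\zeta^\sh_s=\zeta_{p(s)}\qquad\text{for all }s\in I^\re\cup(S\cap T).
\]
For example, $\zeta\circ p$ is always adapted to $\zeta$.

For a word $w$, let $w^{S,T}$ be the sum of all words obtained by labelling the imaginary letters $E$ bijectively by $S$, and the imaginary letters $F$ bijectively by $T$, compatibly with $p$. It is zero if the types do not match. Put
\[
w_{S,T}=\sum_{R\subset S\cap T}R!\;w^{S\setminus R,\,T\setminus R},
\]
and define $J_{S,T}\colon\f\otimes\f\to\f^\sh\otimes\f^\sh$ by
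\[
J_{S,T}(x\otimes y)=\sum_{R\subset S\cap T}R!\;\iota_{S\setminus R}(x)\otimes\iota_{T\setminus R}(y).
\]
If $w$ or $x\otimes y$ has bidegree $\le d$, only the sets $R$ whose type is the deficit contribute to these sums.

\begin{lem}[Wick formula]\label{lem-wick}
Let $\zeta^\sh$ and $z^\sh$ be adapted to $\zeta$ and $z$, and let $w$ be a word of bidegree $\le d$. Then
\[
w_{S,T}(1\otimes1)=J_{S,T}\big(w(1\otimes1)\big),
\]
where $w$ acts on $N_{\zeta,z}$ and $w_{S,T}$ acts on $N^\sh_{\zeta^\sh,z^\sh}$.
\end{lem}

\begin{proof}
Suppose first that the deficit of $w$ is zero, so that $w_{S,T}=w^{S,T}$. Expand $w(1\otimes1)$ by \eqref{actE} and \eqref{actF}. Each letter either inserts a generator, or deletes one inserted by an earlier letter of the opposite kind with the same index. Hence
\[
w(1\otimes1)=\sum_m c_m\,x_m\otimes y_m .
\]
Here $m$ runs over the sets of disjoint pairs of letters of $w$, each pair consisting of an $E_i$ and an $F_i$ for some $i$. The products $x_m$ and $y_m$ are formed by the unpaired letters $E$ and $F$, respectively, and $c_m$ has one factor for each pair. The factor of a pair with index $i$ is an expression, determined by $m$, in $\zeta_i$, $z_i$ and the entries $a_{ij}$, where $j$ runs over the indices of letters {\em outside that pair}.

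A labelled word has the same kind of expansion, over those $m$ in which paired imaginary letters carry equal labels. If a pair carries the label $s$, then $s\in S\cap T$ and no other letter carries $s$. By \eqref{unfold} and adaptedness, its factor is unchanged by the labelling. The same holds for real pairs. So the coefficient $c_m$ is unchanged.

Now fix $m$. To give a labelling compatible with $m$, we choose the set $R\subset S\cap T$ of labels of the imaginary pairs, distribute it among these pairs in one of $R!$ ways, and label $x_m$ by $S\setminus R$ and $y_m$ by $T\setminus R$. The total contribution of $m$ is therefore $c_mJ_{S,T}(x_m\otimes y_m)$, as required.

If $w$ has deficit $\kappa$, apply this case to each pair $(S\setminus R,T\setminus R)$ with $R\subset S\cap T$ of type $\kappa$. In the resulting sum, the coefficient of $c_m\,\iota_{S\setminus W}(x_m)\otimes\iota_{T\setminus W}(y_m)$ is $\sum_RR!\,(W\setminus R)!$, which equals $W!$ by \eqref{binom}.
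\end{proof}

\subsection{Comparison of canonical bases}
For $\zeta^\sh$ adapted to $\zeta$, define
\[
\Psi_{S,T}:=(\Phi^\sh)^{-1}J_{S,T}\,\Phi\colon\ \Ud_{\le d}1_\zeta\longrightarrow\Ud^\sh1_{\zeta^\sh}.
\]
By Lemma \ref{lem-wick} with $z=0$, we have
\begin{equation}\label{psi}
\Psi_{S,T}(w1_\zeta)=w_{S,T}1_{\zeta^\sh}
\end{equation}
for every word $w$ of bidegree $\le d$. In particular, $\Psi_{S,T}$ commutes with the bar involutions. It takes monomials of bidegree $\le d$ into $\Ud^\sh_\Ab$, since labelling does not affect the real letters.

\begin{thm}\label{thm-compare}
Let $x,y\in\B$ with $(|x|,|y|)\le d$. Then
\[
\Psi_{S,T}(x\di_\zeta y)=\sum_{R\subset S\cap T}R!\;\iota_{S\setminus R}(x)\di_{\zeta^\sh}\iota_{T\setminus R}(y).
\]
In particular, this element lies in $\NN\Bd^\sh$.
\end{thm}

\begin{proof}
Both sides are bar-invariant elements of $\Ud^\sh_\Ab1_{\zeta^\sh}$. By Proposition \ref{prop-B} (ii), the map $J_{S,T}$ sends $\Lat$ into $\Lat^\sh$. So the image of the left side under $\Phi^\sh$ lies in $J_{S,T}(x\otimes y)+v^{-1}\Lat^\sh$. The same is true of the right side by Lemma \ref{lem-limit}. The difference vanishes by the last assertion of Theorem \ref{thm-basis}, applied to $\Ud^\sh$.
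\end{proof}

The theorem allows us to read off coordinates in $\Bd$ from coordinates in $\Bd^\sh$. Let $b=x\di_\zeta y$, and let $S_0,T_0\subset\Omega$ have types $|x|^\im$ and $|y|^\im$. A {\em lift} of $b$ to $(S_0,T_0)$ is an element $b^\sh=x^\sh\di_{\zeta^\sh}y^\sh$ of $\Bd^\sh$ such that $x^\sh$ occurs in $\iota_{S_0}(x)$ and $y^\sh$ occurs in $\iota_{T_0}(y)$.

\begin{cor}\label{cor-detect}
Suppose that $S=S_0\sqcup R$ and $T=T_0\sqcup R$, and let $b^\sh$ be a lift of $b$ to $(S_0,T_0)$. Then for all $u\in\Ud_{\le d}1_\zeta$,
\[
\co{\Psi_{S,T}(u)}{b^\sh}=R!\;n(b)\,\co ub.
\]
\end{cor}

\begin{proof}
We may take $u=x'\di_\zeta y'$ and apply Theorem \ref{thm-compare}. The labels occurring in $x^\sh$ are exactly those of $S_0$, so only the summand indexed by $R$ can contain $b^\sh$. By Proposition \ref{prop-B} (ii), it does so only if $x'=x$ and $y'=y$, and the coefficient is then $R!\,n(x)n(y)$.
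\end{proof}

\subsection{The product}
Let $b_1=x_1\di_{\zeta'}y_1$ and $b_2=x_2\di_\zeta y_2$ have bidegrees $d_1$ and $d_2$. The product $b_1b_2$ is zero unless $\zeta'=\zeta+|x_2|-|y_2|$, which we assume. It then lies in $\Ud_{\le d}1_\zeta$ for $d=d_1+d_2$.

\begin{prop}\label{prop-prod}
Let $b\in\Bd1_\zeta$ have bidegree $\le d$. Write $S=S_0\sqcup R$ and $T=T_0\sqcup R$, with $R$ of type equal to the deficit of $b$. Let $b^\sh$ be a lift of $b$ to $(S_0,T_0)$ at the weight $\zeta^\sh=\zeta\circ p$. Then
\[
R!\;n(b)\,\co{b_1b_2}{b}=\sum\Big\langle\big(\iota_{S_1}(x_1)\di_{\eta}\iota_{T_1}(y_1)\big)\big(\iota_{S_2}(x_2)\di_{\zeta^\sh}\iota_{T_2}(y_2)\big):b^\sh\Big\rangle .
\]
The sum is over the decompositions $S=S_1\sqcup S_2$ and $T=T_1\sqcup T_2$ such that $S_k$ and $T_k$ have types $|x_k|^\im$ and $|y_k|^\im$, and $\eta=\zeta^\sh+|x_2|_{S_2}-|y_2|_{T_2}$.
\end{prop}

Such sets $S$ and $T$ exist for any $b$ of bidegree $\le d$, since there are infinitely many labels.

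\begin{proof}
We first check that $\eta$ is adapted to $\zeta'$ with respect to $(S_1,T_1)$. A label $s\in S_1\cap T_1$ lies in neither $S_2$ nor $T_2$. So \eqref{unfold} gives $\eta_s=\zeta'_{p(s)}$, and the same holds for $s\in I^\re$. Thus $\Psi_{S_1,T_1}$ is defined at the weight $\eta$.

Let $w_1$ and $w_2$ be words of bidegrees $\le d_1$ and $\le d_2$, with deficits $\kappa_1$ and $\kappa_2$. We claim that
\[
(w_1w_2)_{S,T}=\sum(w_1)_{S_1,T_1}(w_2)_{S_2,T_2},
\]
the sum being as in the statement. Indeed, consider a labelling of $w_1w_2$ by $(S\setminus W,T\setminus W)$, where $W\subset S\cap T$. It occurs on the left with coefficient $W!$. On the right it occurs with coefficient $R_1!\,R_2!$ for each decomposition $W=R_1\sqcup R_2$ of types $\kappa_1,\kappa_2$. These agree by \eqref{binom}.

By \eqref{psi} and linearity we obtain
\[
\Psi_{S,T}(b_1b_2)=\sum\Psi_{S_1,T_1}(b_1)\,\Psi_{S_2,T_2}(b_2).
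\]
Now apply Theorem \ref{thm-compare} to the factors on the right, which have deficit zero, and Corollary \ref{cor-detect} to the left side.
\end{proof}

\subsection{The coproduct}
Let $\zeta=\zeta'+\zeta''$. Write $\Delta=\Delta_{\zeta',\zeta''}$ and $\Delta^\sh=\Delta^\sh_{\zeta'\circ p,\,\zeta''\circ p}$. For a word $w$ we have
\begin{equation}\label{split}
\Delta(w1_\zeta)=\sum_\epsilon v^{e(\epsilon)}\,w'_\epsilon1_{\zeta'}\otimes w''_\epsilon1_{\zeta''},
\end{equation}
where $\epsilon$ runs over the ways of distributing the letters between the two factors. A letter $E_i$ sent to the second factor contributes to $e(\epsilon)$ the $i$-th coordinate of the current weight of the first factor. A letter $F_i$ sent to the first factor contributes the negative of the $i$-th coordinate of the current weight of the second. So $e(\epsilon)$ involves only $\zeta'$, $\zeta''$ and entries $a_{ij}$ for letters lying in {\em different} factors.

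In particular, if $u\in\Ud_{\le d}1_\zeta$ and $b_1\otimes b_2$ occurs in $\Delta(u)$, then the bidegrees of $b_1$ and $b_2$ satisfy $d_1+d_2\le d$.

\begin{prop}\label{prop-coprod}
Let $b_1\in\Bd1_{\zeta'}$ and $b_2\in\Bd1_{\zeta''}$ have bidegrees with $d_1+d_2\le d$. Choose pairwise disjoint sets of labels $S_1,T_1,S_2,T_2,R$ such that $b_k$ has a lift $b_k^\sh$ to $(S_k,T_k)$ and the type of $R$ is the deficit of $d_1+d_2$. The lifts are taken at the weights $\zeta'\circ p$ and $\zeta''\circ p$. Put $S=S_1\sqcup S_2\sqcup R$ and $T=T_1\sqcup T_2\sqcup R$. Then for all $u\in\Ud_{\le d}1_\zeta$,
\[
\co{\Delta^\sh\Psi_{S,T}(u)}{b_1^\sh\otimes b_2^\sh}=R!\;n(b_1)n(b_2)\,\co{\Delta(u)}{b_1\otimes b_2}.
\]
\end{prop}

\begin{proof}
We may take $u=w1_\zeta$ for a word $w$. The left side is a sum over subsets $W\subset R$, weighted by $W!$, over labellings of $w$ by $(S\setminus W,T\setminus W)$, and over distributions $\epsilon$.

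Consider the $\ZZ[I^\sh]$-degrees of the two factors in a nonzero term. They force the labels of $S_k\cup T_k$ to go to the $k$-th factor. They also force the two letters carrying a label in $R\setminus W$ to go to the same factor. Thus $R=W\sqcup R_1\sqcup R_2$, and the $k$-th factor is labelled by $(S_k\sqcup R_k,T_k\sqcup R_k)$. No label occurs in both factors, so the exponent of $v$ is the same $e(\epsilon)$ as in \eqref{split}.

Fix $\epsilon$ and a decomposition $R=W\sqcup R_1\sqcup R_2$ whose types match the words $w'_\epsilon$ and $w''_\epsilon$. By \eqref{psi} and Corollary \ref{cor-detect}, applied in each factor, the sum over labellings contributes
\[
W!\,R_1!\,R_2!\;n(b_1)n(b_2)\,v^{e(\epsilon)}\,\co{w'_\epsilon1_{\zeta'}}{b_1}\,\co{w''_\epsilon1_{\zeta''}}{b_2}.
\]
Suppose that the last two coefficients are nonzero. Then the bidegrees of $w'_\epsilon$ and $w''_\epsilon$ are $\ge d_1$ and $\ge d_2$. The two resulting deficits and the deficit of $w$ in $d$ add up to the type of $R$. So matching decompositions of $R$ exist, and the sum of $W!\,R_1!\,R_2!$ over them is $R!$ by \eqref{binom}. Summing over $\epsilon$ and comparing with \eqref{split} completes the proof.
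\end{proof}

\subsection{The positivity theorem}
We can now prove the main result of this paper.

\begin{thm}\label{thm-main}
Let $A$ be any symmetric Borcherds--Cartan matrix as in Section \ref{ss-ass}. For all $b,b_1,b_2\in\Bd$ we have
\[
\co{b_1b_2}{b}\in\NN[v,v^{-1}].
\]
If $b\in\Bd1_{\zeta'+\zeta''}$, we also have
\[
\co{\Delta_{\zeta',\zeta''}(b)}{b_1\otimes b_2}\in\NN[v,v^{-1}].
\]
\end{thm}

\begin{proof}
Both coefficients lie in $\Ab$ by Theorem \ref{thm-basis}. It is therefore enough to show that a positive integer multiple of each lies in $\Ab_+$.

For the product, this follows from Proposition \ref{prop-prod}. Its right side is a sum of structure constants of $\Bd^\sh$ by Proposition \ref{prop-B} (ii), and these lie in $\Ab_+$ by Theorem \ref{thm-FH} (i).

For the coproduct, apply Proposition \ref{prop-coprod} with $u=b$ and $d$ the bidegree of $b$. Since $\Psi_{S,T}(b)\in\NN\Bd^\sh$ by Theorem \ref{thm-compare}, the left side lies in $\Ab_+$ by Theorem \ref{thm-FH} (i).
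\end{proof}

Our construction of $\Bd$ used left modules and put the letters $E$ in the first tensor factor. The next result shows that neither choice matters.

\begin{prop}
The basis $\Bd$ is permuted by $\sigma$, and by the automorphism $\omega$ which exchanges $E_i$ with $F_i$ and sends $1_\zeta$ to $1_{-\zeta}$.
\end{prop}

\begin{proof}
Exchanging the tensor factors and negating $\zeta$ interchanges \eqref{actE} and \eqref{actF}. So $\omega(x\di_\zeta y)=y\di_{-\zeta}x$ by uniqueness.

If $\zeta^\sh$ is adapted to $\zeta$, then $\zeta^\sh+\nu_S-\nu'_T$ is adapted to $\zeta+\nu-\nu'$, because a label in $S\cap T$ cancels from $\nu_S-\nu'_T$. Since $\sigma$ reverses words, \eqref{psi} gives $\Psi_{S,T}\,\sigma=\sigma\,\Psi_{S,T}$ at the corresponding weights. By Theorems \ref{thm-L} (ii) and \ref{thm-compare} and Corollary \ref{cor-detect}, the coordinates of $\sigma(b)$ for $b\in\Bd$ are nonnegative rational numbers. They also lie in $\Ab$, hence in $\NN$. An involution whose matrix has entries in $\NN$ is a permutation.
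\end{proof}

\section{Integrable modules and Hall algebras}\label{sec-app}

\subsection{Integrable modules}
We show that $\Bd$ has the property by which Lusztig defined his basis, together with its positive refinement.

\begin{thm}\label{thm-mod}
Let $\lambda,\mu$ be dominant and put $\zeta=\mu-\lambda$. For $x,y\in\B$, the vector $(x\di_\zeta y)(1\otimes1)\in V(\lambda,\mu)$ is zero unless $x\in\B(\lambda)$ and $y\in\B(\mu)$, in which case it lies in
\[
x\otimes y+v^{-1}\NN[v^{-1}]\big(\B(\lambda)\otimes\B(\mu)\big).
\]
The nonzero vectors of this form are a basis of $V(\lambda,\mu)$, on which each element of $\Bd$ acts by a matrix with entries in $\NN[v,v^{-1}]$. In particular, $\Bd$ acts in this way on the basis $\B(\mu)$ of $V(\mu)$.
\end{thm}

\begin{proof}
Put $b=x\di_\zeta y$, $d=(|x|,|y|)$ and $z_i=v^{-\lambda_i-\mu_i}$. By \eqref{tri}, the vector $b(1\otimes1)\in N_{\zeta,z}$ is $x\otimes y$ plus terms of smaller bidegree. Let $c$ be the coefficient of such a term $x'\otimes y'$, with $x'\in\B(\lambda)$ and $y'\in\B(\mu)$. As in the proof of Theorem \ref{thm-basis}, we have $c\in\ZZ((v^{-1}))$.

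Choose $S=S_0\sqcup R$ and $T=T_0\sqcup R$ of the types prescribed by $d$, with $S_0,T_0$ of types $|x'|^\im,|y'|^\im$. Let $x^\sh$ and $y^\sh$ be elements of $\B^\sh$ occurring in $\iota_{S_0}(x')$ and $\iota_{T_0}(y')$. Lemma \ref{lem-wick} and Theorem \ref{thm-compare} give
\[
J_{S,T}\big(b(1\otimes1)\big)=\big(\iota_S(x)\di_{\zeta\circ p}\iota_T(y)\big)(1\otimes1)\quad\text{in }N^\sh_{\zeta\circ p,\,z\circ p}.
\]
The coefficient of $x^\sh\otimes y^\sh$ on the left is $R!\,n(x')n(y')\,c$. By Proposition \ref{prop-B} (iii), the coefficient on the right can be read in $V^\sh(\lambda\circ p,\mu\circ p)$. By Theorems \ref{thm-L} (ii) and \ref{thm-FH} (ii), it lies in $v^{-1}\NN[v^{-1}]$, and it vanishes unless $x\in\B(\lambda)$ and $y\in\B(\mu)$. This proves the first assertion.

The nonzero vectors form a basis by unitriangularity. Thus $V(\lambda,\mu)$ is the quotient of $\Ud1_\zeta$ by the span of a subset of $\Bd$, and positivity of the action follows from Theorem \ref{thm-main}. The last assertion is the case $\lambda=0$.
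\end{proof}

\subsection{Hall algebras of complexes}
Let $\mathcal Q$ be a finite quiver satisfying the conditions of \cite{AL}: its only oriented cycles are made of loops, and no vertex has exactly one loop. We now work over $\mathbb F_q$ and specialize $v$ to $\sqrt q$. Let $\mathcal H$ be the twisted Hall algebra of finite-dimensional representations, and let $K(\mathcal R)$ be the Grothendieck group of finitely presented representations. The classes of the one-dimensional representations span $K(\mathcal R)\otimes\QQ$.

Let $\DH_{\mathsf{red}}$ be the reduced localized Hall algebra of $\ZZ_2$-graded complexes. By \cite[Theorem 4.6, Proposition 4.9]{AL}, it is the reduced Drinfeld double of the extended Hall algebra. In particular, there are embeddings $I_\pm\colon\mathcal H\to\DH_{\mathsf{red}}$ such that multiplication gives
\begin{equation}\label{halltri}
\mathcal H\otimes\CC[K(\mathcal R)]\otimes\mathcal H\cong\DH_{\mathsf{red}}.
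\end{equation}
We define its modified form by
\[
\dot{\DH}=\bigoplus_\zeta\DH_{\mathsf{red}}\Big/\sum_{\alpha}\DH_{\mathsf{red}}\,(K_\alpha-v^{\zeta(\alpha)}),
\]
where $\zeta$ runs over the homomorphisms $K(\mathcal R)\to\QQ$ which are integral on finite-dimensional representations.

The Hall pairing is positive definite on the real span of the isomorphism classes. Choose a homogeneous real orthonormal basis $(e_c)_{c\in C}$ of the space of primitive (or cuspidal) elements of $\mathcal H$, and let $\alpha_c$ be the degree of $e_c$. We use a theorem of Sevenhant and Van den Bergh \cite{SV}, in the form given in \cite{BS} for arbitrary quivers. It states that the symmetrized Euler form gives a Borcherds--Cartan matrix $A_C=((\alpha_c,\alpha_{c'}))_{c,c'\in C}$, and that $\mathcal H$ is generated by the $e_c$ with defining relations \eqref{serre} for $A_C$.

\begin{thm}\label{thm-hall}
The algebra $\dot{\DH}$ is a direct factor of $\CC\otimes_\Ab\Ud_\Ab$ for the matrix $A_C$, where $v\mapsto\sqrt q$. Consequently, each choice of $(e_c)$ determines a basis of $\dot{\DH}$ whose structure constants are the values at $\sqrt q$ of elements of $\NN[v,v^{-1}]$.
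\end{thm}

\begin{proof}
The quantum integers do not vanish at $\sqrt q$, so the presentation of $\mathcal H$ gives a surjection $\mathcal H\to\CC\otimes_\Ab\f_\Ab$ with $e_c\mapsto\theta_c$. The form \eqref{form} on $\f_\Ab$ has no pole at $\sqrt q$. Since the $e_c$ are primitive and orthonormal, the Hall pairing of products of them is also given by \eqref{form}, without the factor $(1-v^{-2})^{-n}$. The Hall pairing is nondegenerate, so the surjection is an isomorphism. By the triangular decomposition, $\CC\otimes_\Ab\Ud_\Ab$ is therefore the modified form of the complex algebra with the presentation of $\U$ at $v=\sqrt q$.

For primitive elements, the relation of the Drinfeld double reads
\[
[I_+(e_c),I_-(e_{c'})]=\delta_{cc'}(K_{\alpha_c}^{-1}-K_{\alpha_c}).
\]
Hence $E_c=I_+(e_c)$, $F_c=-(v-v^{-1})^{-1}I_-(e_c)$ and $K_c=K_{\alpha_c}$ satisfy the defining relations of $\U$.

The map $\zeta\mapsto(\zeta(\alpha_c))_c$ is injective, because one-dimensional representations are primitive. Its image in $\ZZ^C$ is stable under adding and subtracting simple roots, so these weights give a direct factor of $\CC\otimes_\Ab\Ud_\Ab$. By \eqref{halltri}, this factor maps isomorphically onto $\dot{\DH}$. It is spanned by a subset of $\Bd$, and Theorem \ref{thm-main} applies.
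\end{proof}

\end{document}
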